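\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\full}{\mathrm{full}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Prescribing spectral configurations with companion operators}
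\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansmann proved that two spectral configurations with the same Fredholm set and index are always realized by a closed operator \(A\) and by \(A+K\), where the rank-one operator \(K\) may be fixed beforehand. We give a short proof modelled on the companion matrix. A single explicit operator has the required essential spectrum, indices and multiplicities, and all of them are read off from one linear equation.

The proof uses no perturbation determinants, resolvent estimates or infinite direct sums of operators. It applies unchanged to every nonzero bounded \(K\) for which \(\ker K\cap\ker K^*\) is infinite dimensional, in particular to every nonzero \(K\) of finite rank.
\end{abstract}

\maketitle

\section{Introduction and main results}

The companion matrix of a monic polynomial \(q\) stores \(q\) in one column, and its eigenvalues are the zeros of \(q\), with multiplicities. Replacing this column is a rank-one perturbation that can move the eigenvalues anywhere; compare Krupnik~\cite{Krupnik}. Hansmann~\cite{Hansmann} recently proved an infinite-dimensional version of this statement. The purpose of this note is to show that the companion matrix argument has an infinite-dimensional version as well.

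\medskip
\noindent\textbf{Spectral configurations and the main result.}
We use the terminology of \cite[Definition~1.1]{Hansmann}. The algebraic multiplicity of an isolated point of the spectrum is the rank of its Riesz projection. The point is a \emph{discrete eigenvalue} if this rank is finite.

\begin{definition}
A \emph{spectral configuration} \((\Omega_\full,\kappa,\Lambda,m)\) on an open set \(\Omega\subseteq\C\) consists of a union \(\Omega_\full\) of components of \(\Omega\), a locally constant function \(\kappa:\Omega\to\mathbb Z\) vanishing outside \(\Omega_\full\), a set \(\Lambda\subseteq\Omega\setminus\Omega_\full\) without accumulation points in \(\Omega\), and a function \(m:\Lambda\to\{1,2,\ldots\}\). A closed operator \(A\) \emph{realizes} it if
\begin{enumerate}
\item \(\lambda-A\) is Fredholm exactly for \(\lambda\in\Omega\), and then \(\ind(\lambda-A)=\kappa(\lambda)\);
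\item \(\sigma(A)\cap\Omega=\Omega_\full\cup\Lambda\);
\item each \(\lambda\in\Lambda\) is a discrete eigenvalue of algebraic multiplicity \(m(\lambda)\).
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let \(\mathcal C_j=(\Omega_{j,\full},\kappa,\Lambda_j,m_j)\), \(j=A,B\), be spectral configurations on an open set \(\Omega\subseteq\C\) with a common index function \(\kappa\). Let \(\cH\) be a separable infinite-dimensional Hilbert space, and let \(K\in\cB(\cH)\) satisfy
\begin{equation}\label{eq:K}
K\ne0,\qquad \dim(\ker K\cap\ker K^*)=\infty .
\end{equation}
Then there is a densely defined closed operator \(A\) on \(\cH\) such that \(A\) realizes \(\mathcal C_A\) and \(A+K\) realizes \(\mathcal C_B\).
\end{theorem}

If \(K\) has finite rank, then \(\ker K\cap\ker K^*\) has finite codimension. So every nonzero finite-rank operator satisfies \eqref{eq:K}, and the rank-one case is Hansmann's main theorem \cite[Theorem~1.3]{Hansmann}.

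A variant of the construction gives bounded operators. This complement is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:bounded}
In Theorem~\ref{thm:main}, suppose that \(\C\setminus\Omega\) is nonempty and bounded and that the sets \(\Omega_{j,\full}\) and \(\Lambda_j\), \(j=A,B\), are bounded. Then \(A\) can be taken in \(\cB(\cH)\).
\end{proposition}

These hypotheses are clearly necessary, so we also recover \cite[Corollaries~1.5 and~1.6]{Hansmann}.

\medskip
\noindent\textbf{Scope and limitations.}
Hansmann asks whether \(K\) may be any compact operator of infinite rank. Condition \eqref{eq:K} admits some such operators, but it excludes, for example, the injective ones. We do not settle the general question.

\medskip
\noindent\textbf{A companion operator and the idea of proof.}
To a holomorphic function \(Q:\Omega\to\cB(\cH)\) and an operator \(P\in\cB(\cH)\) we attach the operator
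\[
T(u,v)=\bigl(zu+Q(z)v(0),\ v'+Pv(0)\bigr),
\]
acting on pairs of \(\cH\)-valued holomorphic functions \(u(z)\) on \(\Omega\) and \(v(t)\) on the unit disc. It lowers the powers of \(t\) one step at a time and, on reaching the constants, inserts \(Q\). This is the pattern of a companion matrix.

For \(\lambda\in\Omega\), the operator \(T-\lambda\) has the same kernel, cokernel and Jordan structure as \(Q\) has at \(\lambda\). For \(\lambda\notin\Omega\), its kernel is a copy of \(\cH\). Thus \(T\) realizes a given configuration if \(Q\) is the direct sum of a scalar function with the right zeros and a shift with the right index. The operator \(P\) has no influence on any of this, and we use it to insert \(K\).

The proof in \cite{Hansmann} first represents scalar functions as resolvent coefficients, and obtains the eigenvalues from perturbation determinants and the Weinstein--Aronszajn formula. The index comes from a second operator, an infinite direct sum of multiplication operators and their adjoints, which requires uniform resolvent bounds. The essential spectrum comes from further diagonal summands, and \(K\) is reached by classifying rank-one operators by their trace. Working with \(\cH\)-valued functions lets us do without all of these steps.

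\medskip
\noindent\textbf{Related constructions.}
From \cite{Hansmann} we keep the encoding of spectra by Weierstrass' theorem, the triangular coupling of a multiplication operator with a surjective operator, and the use of a similarity at the end. The space in Lemma~\ref{lem:space} is a vector-valued version of the one in \cite[Lemma~2.2]{Hansmann}, with an extra factor in the weight. That space in turn adapts constructions of Mitiagin~\cite{Mitiagin} and den Boer~\cite{denBoer}.

Replacing a holomorphic operator function by a linear one with the same local spectral data is the classical idea of linearization \cite{GKL,Mitiagin,denBoer}, and Proposition~\ref{prop:companion} is a result of this kind. Eliminating a derivative by solving an initial value problem is familiar from the characteristic matrices of Kaashoek and Verduyn Lunel~\cite{KVL}. Azzouz~\cite{Azzouz} uses such a reduction to realize certain periodic essential spectra and index functions by a single operator. The operator in the proof of Proposition~\ref{prop:bounded} is a vector-valued form of a known functional model for rank-one perturbations; see Baranov~\cite[Section~3]{Baranov}.

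\medskip
\noindent\textbf{Contents of the paper.}
Section~\ref{sec:companion} constructs \(T\) and computes its kernels and ranges. Section~\ref{sec:proof} chooses \(Q\) and \(P\) and proves the two results above.

\medskip
\noindent\textbf{A word on notation.}
Hilbert spaces are complex, inner products are linear in the first variable, and \(\cB(\cH)\) is the algebra of bounded operators on \(\cH\). A vector \(c\in\cH\) is identified with the constant function \(c\), and \(Qc\) denotes the function \(z\mapsto Q(z)c\).

\section{The companion operator}\label{sec:companion}

Fix an open set \(\Omega\subseteq\C\) and a continuous function \(\omega:\Omega\to[1,\infty)\), which will be a bound for \(Q\). Put \(d(z)=\min\{1,\dist(z,\C\setminus\Omega)\}\), with \(d=1\) if \(\Omega=\C\). Let \(\cA\) be the space of holomorphic functions \(u:\Omega\to\cH\) with
\[
\|u\|^2:=\int_\Omega\|u(z)\|^2\,\frac{d(z)^2}{\omega(z)^2}\,e^{-|z|^2}\,dx\,dy<\infty,
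\qquad z=x+iy.
\]
The weight is positive and continuous. By the mean value inequality, norm convergence therefore implies locally uniform convergence, and \(\cA\) is a closed subspace of a separable \(L^2\)-space. Let
\[
\cE=\{u\in\cA: z^nu\in\cA\text{ for all }n\ge0\},
\]
and let \(\cX\) be the closure of \(\cE\) in \(\cA\). If \(\Omega=\emptyset\), then \(\cX=\{0\}\); this case needs no separate treatment.

\begin{lemma}\label{lem:space}
\leavevmode
\begin{enumerate}
\item If \(u:\Omega\to\cH\) is holomorphic and \(\|u(z)\|\le C\omega(z)/d(z)\) on \(\Omega\), then \(u\in\cE\) and \(\|u\|\le C\sqrt\pi\). In particular, \(\cE\) contains the constants.
\item If \(f\in\cX\) vanishes at \(\lambda\in\Omega\), then \(f/(z-\lambda)\in\cX\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have \(\|z^nu\|^2\le C^2\int_\C|z|^{2n}e^{-|z|^2}\,dx\,dy=C^2\pi\,n!\).

(ii) For \(f\in\cA\), put \(Df=(f-f(\lambda))/(z-\lambda)\). This function is holomorphic on \(\Omega\). It is bounded on a small disc of radius \(r\) about \(\lambda\), and outside that disc its norm is at most \((\|f(z)\|+\|f(\lambda)\|)/r\). Since the constants lie in \(\cE\), it follows that \(D\cA\subseteq\cA\) and \(D\cE\subseteq\cE\). The graph of \(D\) is closed, because norm convergence implies pointwise convergence. Hence \(D\) is bounded on \(\cA\), and \(D\cX\subseteq\cX\).
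\end{proof}

Next, let \(\cY\) be the Hardy space of power series \(v(t)=\sum_{n\ge0}a_nt^n\) with \(a_n\in\cH\) and \(\|v\|^2=\sum\|a_n\|^2<\infty\). It is invariant under integration from \(0\) and under multiplication by \(e^{\lambda t}\), \(\lambda\in\C\). So for all \(\lambda\in\C\), \(h\in\cY\) and \(c\in\cH\), the unique solution
\begin{equation}\label{eq:ode}
v(t)=e^{\lambda t}\Bigl(c+\int_0^te^{-\lambda s}h(s)\,ds\Bigr)
\qquad\text{of}\qquad
v'-\lambda v=h,\quad v(0)=c,
\end{equation}
belongs to \(\cY\), and so does \(v'=\lambda v+h\).

\begin{definition}
Let \(Q:\Omega\to\cB(\cH)\) be holomorphic with \(\|Q(z)\|\le\omega(z)\), and let \(P\in\cB(\cH)\). The \emph{companion operator} \(T=T_{Q,P}\) on \(\cX\oplus\cY\) is
\[
T(u,v)=\bigl(zu+Qv(0),\ v'+Pv(0)\bigr),
\]
with domain \(\{(u,v)\in\cX\oplus\cY:zu\in\cX,\ v'\in\cY\}\).
\end{definition}

The domain is dense, since it contains all pairs with \(u\in\cE\) and \(v\) a polynomial. On this domain \((u,v)\mapsto(zu,v')\) is closed, since norm convergence implies locally uniform convergence in both spaces. The remaining terms are bounded by Lemma~\ref{lem:space}(i). Thus \(T\) is densely defined and closed.

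For \(\lambda\in\Omega\) and \(k\ge1\), let \(N_k(Q,\lambda)\) be the space of \(\cH\)-valued polynomials \(p\) of degree less than \(k\) such that \(Q(z)p(z)\) vanishes to order at least \(k\) at \(\lambda\). In particular, \(N_1(Q,\lambda)=\ker Q(\lambda)\).

\begin{proposition}\label{prop:companion}
Let \(T=T_{Q,P}\), and let \(\cong\) denote isomorphism of vector spaces.
\begin{enumerate}
\item If \(\lambda\notin\Omega\), then \(\ker(T-\lambda)\cong\cH\).
\item If \(\lambda\in\Omega\), then \(\Ran(T-\lambda)=\{(f,h):f(\lambda)\in\Ran Q(\lambda)\}\).
\item If \(\lambda\in\Omega\) and \(k\ge1\), then \(\ker(T-\lambda)^k\cong N_k(Q,\lambda)\).
\end{enumerate}
Consequently, if \(\lambda\in\Omega\) and \(Q(\lambda)\) is Fredholm, then \(T-\lambda\) is Fredholm, and its kernel and cokernel have the same dimensions as those of \(Q(\lambda)\).
\end{proposition}

\begin{proof}
Write \(c=v(0)\). The second component of the equation \((T-\lambda)(u,v)=(f,h)\) is \(v'-\lambda v=h-Pc\). By \eqref{eq:ode}, it has exactly one solution for each \(c\). Therefore the solutions \((u,v)\) correspond bijectively to the pairs \((u,c)\in\cX\times\cH\) with
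\begin{equation}\label{eq:key}
(z-\lambda)u+Qc=f.
\end{equation}
Note that \eqref{eq:key} itself implies \(zu\in\cX\).

(i) Take \(f=0\) and \(h=0\). Since \(|z-\lambda|\ge d(z)\), Lemma~\ref{lem:space}(i) shows that \(u=-Qc/(z-\lambda)\) lies in \(\cX\) for every \(c\in\cH\).

(ii) If \eqref{eq:key} holds, then \(f(\lambda)=Q(\lambda)c\). Conversely, if \(f(\lambda)=Q(\lambda)c\), then \(u=(f-Qc)/(z-\lambda)\) lies in \(\cX\) by Lemma~\ref{lem:space}(ii).

(iii) An element \(x_k\) of \(\ker(T-\lambda)^k\) is the same as a chain \(x_0=0,x_1,\ldots,x_k\) with \((T-\lambda)x_j=x_{j-1}\). Applying \eqref{eq:key} \(k\) times, we see that such chains correspond linearly and bijectively to the solutions \((u_j,c_j)\in\cX\times\cH\), \(1\le j\le k\), of
\begin{equation}\label{eq:chain}
(z-\lambda)u_j+Qc_j=u_{j-1},\qquad u_0=0.
\end{equation}
With \(p_j=c_1+(z-\lambda)c_2+\dots+(z-\lambda)^{j-1}c_j\), this system is equivalent to
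\begin{equation}\label{eq:solved}
(z-\lambda)^ju_j=-Qp_j,\qquad 1\le j\le k.
\end{equation}
So a solution is determined by \(p_k\), and \(p_k\in N_k(Q,\lambda)\). Conversely, let \(p_k\in N_k(Q,\lambda)\). Then \(Qp_j\) vanishes to order at least \(j\) at \(\lambda\), because \(Qp_k\) and \(p_k-p_j\) do. Hence \eqref{eq:solved} defines holomorphic functions \(u_j\). They lie in \(\cX\) by \eqref{eq:chain}, Lemma~\ref{lem:space}(ii) and induction.

The last assertion follows from (ii) and from (iii) with \(k=1\), since \((f,h)\mapsto f(\lambda)\) maps \(\cX\oplus\cY\) continuously onto \(\cH\).
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We use two textbook facts.

\emph{Weierstrass' theorem} \cite[Theorem~15.11]{Rudin}. Let \(U\) be a proper open subset of the Riemann sphere, and let \(\Lambda\subseteq U\) have no accumulation point in \(U\). Then some holomorphic function on \(U\) vanishes exactly on \(\Lambda\), with arbitrarily prescribed finite orders.

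\emph{Isolated Fredholm points} \cite[Sections~III.6 and~IV.5]{Kato}. Let \(T\) be closed, let \(\lambda\) be isolated in \(\sigma(T)\), and let \(T-\lambda\) be Fredholm. Then \(\lambda\) is a discrete eigenvalue, and its algebraic multiplicity equals \(\dim\ker(T-\lambda)^k\) for all large \(k\).

The following observation will identify the difference of our two operators with \(K\).

\begin{lemma}\label{lem:similar}
Let \(K\in\cB(\cH)\) satisfy \eqref{eq:K}. Let \(\cG\) be a separable Hilbert space, and let \(G:\cH\to\cG\) and \(\Gamma:\cG\to\cH\) be bounded with \(\Gamma G=I\). Then there is a bounded isomorphism \(\Psi:\cG\to\cH\) with \(\Psi(GK\Gamma)\Psi^{-1}=K\).
\end{lemma}

\begin{proof}
The map \((c,y)\mapsto Gc+y\) is a bounded isomorphism of \(\cH\oplus\ker\Gamma\) onto \(\cG\), and it carries \(K\oplus0\) to \(GK\Gamma\). By \eqref{eq:K}, \(K\) already has an infinite-dimensional zero summand. Hence \(K\oplus0\) is unitarily equivalent to \(K\).
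\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \(j=A,B\), choose a holomorphic function \(q_j:\Omega\to\C\) as follows. On \(\Omega_{j,\full}\) let \(q_j=0\). On the rest of \(\Omega\), use Weierstrass' theorem to make \(q_j\) vanish exactly on \(\Lambda_j\), with orders \(m_j\).

Since \(K\ne0\), there is \(g\in\cH\) such that \(e=K^*g\) is a unit vector. Let \(S\) be a unilateral shift of multiplicity one on \(e^\perp\). Put \(S_n=(S^*)^n\) for \(n\ge0\) and \(S_n=S^{|n|}\) for \(n<0\). Then \(S_n\) is a Fredholm contraction of index \(n\), and \(S_0=I\). Define
\begin{equation}\label{eq:Q}
Q_j(z)=q_j(z)\oplus S_{\kappa(z)}\qquad\text{on }\cH=\C e\oplus e^\perp .
\end{equation}
These functions are holomorphic, because \(\kappa\) is locally constant. With \(\omega=1+|q_A|+|q_B|\), let
\[
T_A=T_{Q_A,0},\qquad T_B=T_{Q_B,K}.
\]

\emph{The operator \(T_j\) realizes \(\mathcal C_j\).} We apply Proposition~\ref{prop:companion}. If \(\lambda\notin\Omega\), then \(T_j-\lambda\) has an infinite-dimensional kernel and is not Fredholm. If \(\lambda\in\Omega\), then \(Q_j(\lambda)\) is Fredholm of index \(\kappa(\lambda)\), and so is \(T_j-\lambda\). Moreover, \(T_j-\lambda\) is bijective exactly when \(Q_j(\lambda)\) is. This happens exactly when \(q_j(\lambda)\ne0\), since \(q_j\) vanishes wherever \(\kappa\ne0\). Thus \(\sigma(T_j)\cap\Omega=\Omega_{j,\full}\cup\Lambda_j\).

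In particular, each \(\lambda\in\Lambda_j\) is isolated in \(\sigma(T_j)\). Near such a point \(Q_j=q_j\oplus I\). So for \(k\ge m=m_j(\lambda)\), the space \(N_k(Q_j,\lambda)\) has the basis
\[
(z-\lambda)^{k-m}e,\ \ldots,\ (z-\lambda)^{k-1}e.
\]
Hence \(\lambda\) is a discrete eigenvalue of algebraic multiplicity \(m\).

\emph{The difference is similar to \(K\).} For \(c\in\cH\) we have
\begin{equation}\label{eq:diff}
(Q_B-Q_A)c=\langle c,e\rangle(q_B-q_A)e=\langle Kc,g\rangle(q_B-q_A)e.
\end{equation}
Define bounded operators \(\Gamma:\cX\oplus\cY\to\cH\) and \(G:\cH\to\cX\oplus\cY\) by
\[
\Gamma(u,v)=v(0),\qquad Gc=\bigl(\langle c,g\rangle(q_B-q_A)e,\ c\bigr).
\]
Then \(\Gamma G=I\), and \eqref{eq:diff} gives \(T_B=T_A+GK\Gamma\). Take \(\Psi\) from Lemma~\ref{lem:similar} and put \(A=\Psi T_A\Psi^{-1}\). Then \(A\) is densely defined and closed, and \(A+K=\Psi T_B\Psi^{-1}\). Similar operators realize the same configuration, so the theorem is proved.
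\end{proof}

In the bounded case the space \(\cY\) can be dropped, and the residue at infinity takes the place of \(v(0)\).

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
After a translation we may assume that \(0\notin\Omega\). Choose \(R\) such that \(\{|z|<R\}\) contains \(\C\setminus\Omega\) and the sets \(\Omega_{j,\full}\) and \(\Lambda_j\). Then \(\kappa(z)=0\) for \(|z|\ge R\). All asymptotic statements below refer to \(z\to\infty\).

Applying Weierstrass' theorem on \((\Omega\setminus\Omega_{j,\full})\cup\{\infty\}\), we can choose \(q_j\) as before and, in addition, holomorphic and nonzero at \(\infty\). After multiplying by a suitable \(\exp(\alpha_j+\beta_j/z)\), we have \(q_j=1+O(z^{-2})\). Define \(Q_j\) by \eqref{eq:Q}, and put
\[
\widetilde Q_A=Q_A,\qquad \widetilde Q_B(z)=Q_B(z)\exp(-K/z).
\]
The holomorphic invertible factor changes neither \(\Ran Q_B(\lambda)\) nor \(\dim N_k(Q_B,\lambda)\). Indeed, multiplying by it and truncating the Taylor series at \(\lambda\) maps \(N_k(\widetilde Q_B,\lambda)\) bijectively onto \(N_k(Q_B,\lambda)\). By \eqref{eq:diff}, we have \(\widetilde Q_B(z)-\widetilde Q_A(z)=G(z)K\), where
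\[
G(z)=Q_B(z)\sum_{n\ge1}\frac{K^{n-1}}{n!\,(-z)^n}
+(q_B-q_A)(z)\langle\,\cdot\,,g\rangle e=-\frac Iz+O(z^{-2}).
\]

Form \(\cX\) with \(\omega(z)=1+\|\widetilde Q_A(z)\|+\|\widetilde Q_B(z)\|+\|G(z)\|\), and let
\[
\cG=\{u\in\cA:u(z)=O(1/z)\},\qquad \Gamma u=-\lim_{z\to\infty}zu(z).
\]
Clearly \(\cG\subseteq\cE\subseteq\cX\). For \(u\in\cG\), the maximum principle gives
\[
\sup_{|z|\ge R}\|zu(z)\|=\max_{|z|=R}\|zu(z)\|\le C\|u\|,
\]
with \(C\) independent of \(u\). So \(\cG\) is closed and \(\Gamma:\cG\to\cH\) is bounded. Since \(\widetilde Q_j=I+O(1/z)\), the formula
\[
T_ju=zu+\widetilde Q_j\Gamma u
\]
maps \(\cG\) into itself. It defines a bounded operator by the closed graph theorem.

Let \(f\in\cG\), and suppose that \((u,c)\in\cX\times\cH\) solves \eqref{eq:key} with \(Q=\widetilde Q_j\). Then \(u=-c/z+O(z^{-2})\), so \(u\in\cG\) and \(\Gamma u=c\). Hence the solutions of \((T_j-\lambda)u=f\) again correspond bijectively to those of \eqref{eq:key}. Moreover, evaluation at \(\lambda\in\Omega\) maps \(\cG\) onto \(\cH\), because \(c/z\in\cG\) by Lemma~\ref{lem:space}(i). The proof of Proposition~\ref{prop:companion} therefore applies with the second component omitted, and \(T_j\) realizes \(\mathcal C_j\) as before.

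Finally, \(c\mapsto Gc\) is bounded from \(\cH\) to \(\cG\), and we have \(\Gamma G=I\) and \(T_B=T_A+GK\Gamma\). With \(\Psi\) from Lemma~\ref{lem:similar}, the bounded operator \(A=\Psi T_A\Psi^{-1}\) has the required properties.
\end{proof}

\end{document}
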